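\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dP}{\mathbb P}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\sg}{\trianglelefteq}
\newcommand{\res}{{\restriction}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\bS}{\boldsymbol\Sigma}

\begin{document}

\title{A model in which regularity properties fail at independently
prescribed projective levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
From one inaccessible cardinal and a product of Jensen-type codings we
obtain models in which the first non-measurable set, the first
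non-Ramsey set, and the first countable set of reals without definable
elements appear at three arbitrarily prescribed projective levels, from
$\Delta^1_4$ on. Each of them can also be absent from the projective
hierarchy. This proves a conjecture of Friedman and Schrittesser for
random, Mathias and Sacks forcing at all levels above the second.
\end{abstract}

\section{Introduction}

Analytic sets are Lebesgue measurable and have the Baire and Ramsey
properties, and a countable $\Sigma^1_2$ set has only constructible
elements. Slightly higher, all this can fail. In $L$ there are
$\Delta^1_2$ counterexamples to the three regularity properties, and
Kanovei and Lyubetsky \cite{KL} found a model with a non-empty countable
$\Pi^1_2$ set that has no ordinal-definable element. In Solovay's model
\cite{Sol} no such counterexample is projective. Can the levels at which
the various counterexamples first appear be chosen independently of each
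other?

For countable sets alone, any level can be prescribed \cite{KL2}. For
regularity, Friedman and Schrittesser \cite[Section 1.2]{FS} stated the
following conjecture. Given finitely many of the classical tree forcings
$P_i$ and numbers $m_i$, it is consistent, relative to a Mahlo cardinal
or less, that for each $i$ all $\bS^1_{m_i}$ sets are $P_i$-measurable
and some $\Delta^1_{m_i+1}$ set is not, unless a known implication
forbids this. Random and Cohen forcing give Lebesgue measurability and
the Baire property. If $P$ is Sacks, Silver, Miller, Laver or Mathias
forcing, a set is $P$-measurable when every tree in $P$ has a subtree in
$P$ whose branches all lie in the set or all lie outside it. For Mathias
forcing this is the (complete) Ramsey property.

Many patterns at levels up to four, and some at level five, are known;
see \cite{FFK,BW}. The memoir \cite{FS} itself obtains, from a Mahlo
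cardinal, measurability of all projective sets together with a
$\Delta^1_3$ set lacking the Baire property. Results at arbitrary finite
levels have relied on strong or Woodin cardinals \cite{FSch,HM}, and in
those two papers the counterexample is a wellordering, which destroys
all regularity properties at once.

Say that a property \emph{holds exactly up to} $n<\omega$ if all
boldface $\bS^1_n$ sets have it and some lightface $\Delta^1_{n+1}$ set
does not. It holds exactly up to $\omega$ if all projective sets have
it.

\begin{theorem}\label{main}
Suppose that $L$ has an inaccessible cardinal. Let
$3\le n_1,n_2,n_3,n_4\le\omega$ and $n_3\ge\max\{n_1,n_2\}$. The
following is true in a generic extension of $L$.
\begin{enumerate}
\item[\rm(i)] The Ramsey property and Laver and Miller measurability
hold exactly up to $n_1$.
\item[\rm(ii)] Lebesgue measurability holds exactly up to $n_2$.
\item[\rm(iii)] The Baire property holds exactly up to $\min\{n_1,n_2\}$.
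\item[\rm(iv)] Silver and Sacks measurability hold exactly up to $n_3$.
\item[\rm(v)] For finite $n\le n_4$, every countable lightface
$\Sigma^1_n$ set of reals is contained in $L$. If $n_4<\omega$, then
some non-empty countable $\Delta^1_{n_4+1}$ set has no analytically
definable element.
\end{enumerate}
\end{theorem}

The hypothesis is optimal, since measurability of $\bS^1_3$ sets makes
$\omega_1$ inaccessible in $L$ \cite{Sh84}. The inequality on $n_3$ is
necessary, since measurability and the Ramsey property each imply Silver
and Sacks measurability. Thus at levels $\ge3$ the conjecture holds in
full for random, Mathias and Sacks forcing. Mathias forcing may be
replaced here by Laver or Miller forcing, or Sacks forcing by Silver
forcing. For instance, all projective sets can be Ramsey while
measurability stops at any given level, or the other way round. Taking
$n_1=n_2=n_3=\omega$ shows that a countable projective set without
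analytically definable elements is compatible with all these
properties.

The theorem does not settle the whole conjecture. In our models the
Baire property is always among the first to fail, and the properties
listed together in (i), or in (iv), are not separated. The perfect set
property is not treated. In (v) we exclude analytically definable
elements, which is less than the ordinal definability of \cite{KL}.

Several earlier ideas enter the proof. The coding is a reduced form of
Jensen's \cite{BJW,Fr}, which simplifies because we work in $L$ below
the least inaccessible. Separating measure from category by amalgamation
and unbounded reals goes back to Shelah \cite{Sh85} and was combined
with Jensen coding in \cite{FS}. To keep a coded set invisible below a
given level we use trees of labels modelled on the pairs of structures
of Ash and Knight \cite{AK}.

\section{Small extensions and escaping reals}

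Throughout, $\kappa$ is the least inaccessible cardinal of $L$. A
\emph{model} is an inner model of ZFC in which $\kappa$ is regular. A
poset is \emph{small} if its size is less than $\kappa$. For an object
$a$ coded by a set of ordinals, write $a\sg M$ if $a$ lies in an
extension of $M$ by a small poset. By the intermediate model theorem
\cite[Chapter 15]{Jech}, $M[a]$ is then a small extension of $M$ and of
every model between the two. A small extension of a small extension is
small.

Let $J$ be the set of $j\in\{1,2,3,4\}$ with $n_j<\omega$. We use four
families of trees.
\begin{itemize}
\item $\cF_1$: the finitely branching trees $T\subseteq\omega^{<\omega}$.
\item $\cF_2$: the trees $T\subseteq2^{<\omega}$ such that, for some $k$,
$|T\cap2^n|\le(n+2)^k$ for all $n$.
\item $\cF_3$: the linearly ordered trees $T\subseteq2^{<\omega}$.
\item $\cF_4$: all trees $T\subseteq 2^{<\omega}$.
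\end{itemize}
Each family is arithmetical and closed under subtrees. A real $t$ in the
corresponding space ($\omega^\omega$ for $j=1$, and $2^\omega$ otherwise)
\emph{escapes $\cF_j$ over $M$} if $t\notin[T]$ for all
$T\in\cF_j\cap M$. In that case $t\notin M$. No real escapes $\cF_4$. We
say that $M$ \emph{$\cF_j$-covers} a larger model $M'$ if every tree in
$\cF_j\cap M'$ is contained in a tree in $\cF_j\cap M$.

\begin{lemma}\label{basic}
Let $M\subseteq M'$ be models, and let $H$ be generic over $M'$ for a
poset in $M$.
\begin{enumerate}
\item[\rm(i)] If $a\in M'$ and $a\sg M$, then $a\sg M''$ for every model
$M''$ between $M$ and $M[H]$.
\item[\rm(ii)] If $a\in M[H]$ and $a\sg M$, then $a\sg M'$.
\item[\rm(iii)] If $t\in M[H]$ escapes $\cF_j$ over $M$, then it escapes
$\cF_j$ over $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii) write $M[a]=M[h]$, where $h$ is generic for a small
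$S\in M$.

(i) By the product lemma $h$ is generic over $M[H]$, hence over $M''$.

(ii) Let $q\in H$ force over $M$ that a name $\dot h$ for $h$ is
$S$-generic. Let $D\in M'$ be dense in $S$, and let $q'\le q$. The set
of $s$ with $q'\Vdash s\notin\dot h$ belongs to $M$, so it is not dense.
Choose $s\in D$ outside this set. Some $q''\le q'$ forces $s\in\dot h$.
By genericity over $M'$, $h$ meets $D$.

(iii) Let $\dot t\in M$ be a name for $t$, and suppose that $p\in H$
forces over $M'$ that $\dot t\in[T]$, where $T\in\cF_j\cap M'$. The
strings which some $q\le p$ forces to be initial segments of $\dot t$
form a subtree of $T$. This subtree belongs to $M$ and has $t$ as a
branch, a contradiction.
\end{proof}

\section{The coding apparatus}

\textbf{This section takes place in $L$.} Later on, too, cardinal
successors and cofinalities refer to $L$.

A \emph{level} is a successor cardinal $\nu$ with
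$\aleph_\omega<\nu<\kappa$. Its predecessor is $\nu^-$, and
$I_\nu=[\nu^-,\nu)$. Put $\lambda_0=\aleph_\omega$, let
$\lambda_{\gamma+1}$ be the $\lambda_\gamma$-th successor of
$\lambda_\gamma$, and take suprema at limits, so that
$\lambda_\kappa=\kappa$. The \emph{special levels of zone $\gamma$} are
\[
\nu(\gamma,\beta,k)=\lambda_\gamma^{+(\omega(\omega\beta+k)+3)}
\qquad(\beta<\lambda_\gamma,\ k<\omega).
\]
They are distinct and lie between $\lambda_\gamma$ and
$\lambda_{\gamma+1}$. Each is the third successor of a limit cardinal.

Split each $I_\nu$ into pieces of size $\nu$: a piece $I^0_\nu$, and a
piece $I_\nu^\rho$ for each infinite regular $\rho<\nu$. For every level
$\nu$, choose sets $a_\xi\subseteq I^0_\nu$ ($\xi\in I_{\nu^+}$) of size
$\nu$ with pairwise intersections of size less than $\nu$.

Every limit cardinal $\lambda\in(\aleph_\omega,\kappa)$ is singular. Fix
a cofinal set $C_\lambda\subseteq\lambda$ of order type $\cf\lambda$
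consisting of non-special levels above $\cf\lambda$ which are double
successors. For $\xi\in I_{\lambda^+}$, let $\beta(\xi)$ be least such
that $L_{\beta(\xi)}$ contains both a map of $\lambda$ onto $\xi$ and a
cofinal map from a smaller ordinal into $\lambda$. By recursion on $\xi$
choose a \emph{ladder}
\[
a_\xi=\{a_\xi(\nu):\nu\in C_\lambda\},\qquad
a_\xi(\nu)\in I_\nu^{\cf\lambda}.
\]
We require it to dominate eventually all earlier ladders for $\lambda$,
and every function $g\in L_{\beta(\xi)}$ such that $g(\nu)<\nu$ for all
large levels $\nu<\lambda$. This is possible because there are only
$\lambda$ such functions: enumerate them, and dominate the first $\nu^-$
of them at $\nu$.

If $a_\xi,a_\zeta$ are ladders and $\xi\ne\zeta$, then
\begin{equation}\label{ad}
a_\xi\cap a_\zeta\text{ is bounded in }\sup a_\zeta.
\end{equation}
This is clear if $\sup a_\xi\le\sup a_\zeta$. Otherwise, either the two
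suprema have different cofinalities and the ladders are disjoint, or
$a_\xi\cap\sup a_\zeta$ has order type less than $\cf(\sup a_\zeta)$.

\section{The coding forcing}

A \emph{frame} is an object in $L$ consisting of a set
$A\subseteq\kappa$ of \emph{threads}, ordinals
$i\le\delta_i<\eta_i\le\kappa$ for $i\in A$, and a set of
\emph{coordinates} $c=(i,k)\in A\times\omega$. The \emph{zones of $i$}
are the $\gamma\in[\delta_i,\eta_i)$. The \emph{levels of $(i,k)$} are
the levels $\nu$ with
$\lambda_{\delta_i}^{++}\le\nu\le\lambda_{\eta_i}^+$.

\begin{definition}[in $L$]
A \emph{condition} $p$ of a frame has three kinds of components:
\begin{itemize}
\item a partial function $f_p$, with $f_p(i,\gamma)<\lambda_\gamma$,
defined on some pairs in which $\gamma$ is a zone of $i$;
\item a \emph{length} $\ell_p(c,\nu)\in I_\nu$ for each coordinate $c$
and each level $\nu$ of $c$;
\item for each $c$, disjoint subsets $x_p(c)$ (the \emph{ones}) and
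$r_p(c)$ (the \emph{restrained points}) of
$\bigcup_\nu[\nu^-,\ell_p(c,\nu))$.
\end{itemize}
A coordinate $(i,k)$ is \emph{active at} $\nu(\gamma,\beta,k)$ if
$f_p(i,\gamma)=\beta$. The requirements are as follows.
\begin{enumerate}
\item[(P1)] There is a \emph{bound} $h<\kappa$ such that
$\ell_p(c,\nu)=\nu^-$ for $\nu>h$, and $f_p(i,\gamma)$ is undefined for
$\gamma>h$.
\item[(P2)] $r_p(c)$ meets only intervals $I_{\nu^+}$ with $\nu$ a level
of $c$, and $|r_p(c)\cap I_{\nu^+}|<\nu$.
\item[(P3)] If $x_p(i,k)$ meets $I_\nu$ for a special level $\nu$ of zone
$\gamma$, then $f_p(i,\gamma)$ is defined. If $c$ is active at $\nu$,
then $|x_p(c)\cap I_\nu|<\nu^-$.
\item[(P4)] If $\lambda$ is singular, $\lambda^+$ is a level of $c$, and
$\xi\in I_{\lambda^+}$, then $\xi\in x_p(c)$ iff $x_p(c)$ includes a
final segment of $a_\xi$.
\end{enumerate}
We put $q\le p$ if no component decreases from $p$ to $q$ and, for each
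$c$, the set $x_q(c)\setminus x_p(c)$ avoids all intervals
$[\nu^-,\ell_p(c,\nu))$ and all sets $a_\xi$ with $\xi\in r_p(c)$.
\end{definition}

Splitting the threads of a frame into two sets factors its forcing as a
product. Let $\dP(A,\delta)$ be the forcing with coordinates
$A\times\omega$, $\delta_i=\max\{i,\delta\}$ and $\eta_i=\kappa$. If
$\delta\ge\sup A$, we identify it with $\dP(\alpha,\delta)$, where
$\alpha$ is the order type of $A$.

For $\delta'\ge\delta$, the \emph{tail} of $p\in\dP(A,\delta)$ in
$\dP(A,\delta')$ is obtained by discarding the removed levels and zones,
and also the restrained points in the new bottom levels. The tail of a
generic filter $Y$ is denoted by $Y^{\delta'}$. By $Y-c$ we denote the
result of deleting the coordinate $c$ while keeping all of $f$.

\begin{lemma}\label{tail}
Taking tails and deleting a coordinate are projections. If $A$ is
bounded and $Y$ is $\dP(A,\delta)$-generic over $M$, then
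$Y\sg M[Y^{\delta'}]$. If $p$ has trivial tail, then every
$\dP(A,\delta')$-generic filter is, in a small extension, the tail of a
generic filter containing $p$. The same holds with a coordinate deleted.
\end{lemma}

\begin{proof}
If $q$ extends the image of $p$, then $q$ together with the discarded
part of $p$ is a condition below $p$. So both maps are projections. In
the quotient over a generic tail, conditions with the same discarded
part are forcing-equivalent, because their tails lie in one filter.
There are fewer than $\kappa$ discarded parts. A condition with trivial
tail belongs to every such quotient.
\end{proof}

\begin{lemma}\label{decode}
Let $Y$ be $\dP(A,\delta)$-generic over $M$. Put
$x_c=\bigcup_{p\in Y}x_p(c)$ and $f=\bigcup_{p\in Y}f_p$.
\begin{enumerate}
\item[\rm(i)] $x_c\setminus\nu^-\in L[x_c\cap I_\nu]$ for each level
$\nu$ of $c$.
\item[\rm(ii)] If $c$ is active at $\nu$, then $\nu$ is not a cardinal
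in $L[x_c\cap I_\nu]$.
\item[\rm(iii)] No final segment of $x_c$ belongs to $M$.
\item[\rm(iv)] If $A$ is bounded, then $f(\cdot,\gamma)$ is one-to-one on
$A$ for unboundedly many $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can always extend $f_p$, and raise the lengths at boundedly many
levels. If $\nu$ is a level of $c$, we can also restrain any point of
$I_{\nu^+}\setminus x_p(c)$. The first of these remarks gives (iv).

Suppose that $\nu$ is a level of $c$ and $\xi\in x_p(c)\cap I_{\nu^+}$.
We claim that arbitrarily high points $\zeta\in a_\xi$ can be made ones.
By (P2), all high points of $a_\xi$ lie above the length and outside the
sets $a_\eta$, $\eta\in r_p(c)$. If $\nu^-$ is regular, extend $f_p$ if
necessary and add $\zeta$. If $\nu^-$ is singular, take $\zeta$ so high
that its ladder eventually dominates the lengths of $p$ at $c$. Add
$\zeta$ and a final segment of $a_\zeta$ lying above those lengths. The
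ladder points violate no restraint and lie at non-special double
successor levels, and (P4) is preserved by \eqref{ad}.

It follows that a point $\xi\in I_{\nu^+}$ is in $x_c$ iff
$x_c\cap a_\xi$ is unbounded in $\nu$. If $a_\xi$ is a ladder, then some
$p\in Y$ has lengths above a final segment of $a_\xi$ and above $\xi$.
By (P4), $\xi\in x_c$ iff $x_c$ includes a final segment of $a_\xi$.
These two rules prove (i).

At a special level $\nu$, any high point of $I_\nu^\omega$ can be made a
one, or can be left out for good. This gives (iii). It also shows that
$x_c\cap I_\nu$ is cofinal in $\nu$. If $c$ is active at $\nu$, this set
has order type at most $\nu^-$ by (P3), and (ii) follows.
\end{proof}

\section{Reduction of dense sets}

For a level $\rho$, let $r\res\rho^+$ be the restriction of a condition
$r$ to the levels $\le\rho^+$ and to the zones $\gamma$ with
$\lambda_\gamma^{++}\le\rho^+$. This is a condition weaker than $r$.

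\begin{lemma}[in $L$]\label{red}
Let $p$ be a condition of a frame and $\rho$ a level. Suppose that no
extension of $p$ has a coordinate active at $\rho^+$. Let $D_j$
$(j<\rho)$ be open dense sets. Then there are $q\le p$ and sets
$D_j'\subseteq D_j$ of size $\le\rho$, predense below $q$, such that for
$r\in D'_j$ every common extension of $q$ and $r\res\rho^+$ extends $r$.
\end{lemma}

\begin{proof}
The \emph{stem} of a condition consists of its lengths, ones and
restrained points at levels $\le\rho$. Fewer than $\rho$ coordinates
have such levels, so there are at most $\rho$ stems. Enumerate all pairs
$(j,\text{stem})$ in order type $\rho$.

Let $z$ code $\kappa$, the apparatus, the frame, $p$, $\rho$, the sets
$D_j$ and this enumeration. For $\sigma<\rho$, let $\theta_\sigma$ be
the $\sigma$-th ordinal $\theta$ with $z\in L_\theta\models\mathrm{ZFC}^-$.
For a cardinal $\mu\ge\rho$, let $H_\sigma(\mu)$ consist of the sets
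definable in $L_{\theta_\sigma}$ from $z$ and ordinals below $\mu$.
These hulls increase with $\sigma$, since $\theta_\sigma$ is definable
from $z$ and $\sigma$ in the later structures.

We define a decreasing sequence $q_\sigma$, $\sigma\le\rho$, starting
with $q_0=p$. Its terms agree with $p$ on the stem and on the restrained
points in $I_{\rho^+}$. Given $q_\sigma$, let $h_\sigma\ge\rho$ be the
least cardinal bounding it. First raise each length at a level $\nu$
with $\rho<\nu<\sup(H_\sigma(h_\sigma)\cap\kappa)$ to at least
$\sup(H_\sigma(\nu^-)\cap\nu)$. Next consider the $\sigma$-th pair. If
the raised condition has an extension in $D_j$ with the given stem, let
$r_\sigma$ be the $<_L$-least one. Obtain $q_{\sigma+1}$ from $r_\sigma$
by restoring the stem of $p$ and its restrained points in $I_{\rho^+}$.
If there is no such extension, let $q_{\sigma+1}$ be the raised
condition. At limits take unions of the sets and suprema of the lengths.
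The recursion up to $\sigma$ is definable in $L_{\theta_\sigma}$, so
$q_\sigma\in H_\sigma(\rho)$ for $\sigma<\rho$.

\medskip\noindent\emph{Limit steps.}
Let $\tau\le\rho$ be a limit. Requirements (P1)--(P3) hold for $q_\tau$
by regularity; for (P3) we use that an active level $\nu>\rho$ has
$\nu^->\rho$. It remains to check one direction of (P4). Suppose that
$\lambda>\rho$ is singular, $\xi\in I_{\lambda^+}$, and $x_{q_\tau}(c)$
includes a final segment of $a_\xi$. Put
$H(\mu)=\bigcup_{\sigma<\tau}H_\sigma(\mu)$.

\emph{Case 1}: $\xi\in H(\lambda)$. Then $\xi\in H_\sigma(\mu)$ for some
$\sigma<\tau$ and $\mu<\lambda$. As $x_{q_\tau}(c)$ is cofinal in
$\lambda$, we may assume that $h_\sigma\ge\mu$. Hence step $\sigma$
treats all levels between $\rho$ and $\lambda$. For large
$\nu\in C_\lambda$ we have $a_\xi(\nu)\in H_\sigma(\nu^-)$, since $\nu$
is definable from $\nu^{--}$. So a final segment of $a_\xi$ lies below
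the lengths of $q_{\sigma+1}$, and therefore already in
$x_{q_{\sigma+1}}(c)$. Thus $\xi\in x_{q_{\sigma+1}}(c)$, as required.

\emph{Case 2}: $\xi\notin H(\lambda)$. We derive a contradiction. Put
$g(\nu)=\sup(H(\nu^-)\cap\nu)<\nu$ for levels $\nu\in(\rho,\lambda)$.
For large $\nu\in C_\lambda$, all lengths $\ell_{q_\sigma}(c,\nu)$,
$\sigma<\tau$, lie in $H(\nu^-)$. Hence
$x_{q_\tau}(c)\cap I_\nu\subseteq g(\nu)$.

Let $\theta=\sup_{\sigma<\tau}\theta_\sigma$. The set $H(\mu)$ is
$\Sigma_1$-elementary in $L_\theta$, and it consists of the sets
$\Sigma_1$-definable there from $z$ and ordinals below $\mu$. By
condensation \cite{Dev}, the transitive collapse $\pi$ maps $H(\lambda)$
onto some $L_{\bar\beta}$. As $\pi$ is the identity on $\lambda$, the
function $g$ is definable over $L_{\bar\beta}$. So
$g\in L_{\bar\beta+1}$.

We claim that $\bar\beta<\beta(\xi)$. Otherwise $L_{\bar\beta}$ contains
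a cofinal map from some $\mu<\lambda$ into $\lambda$, and a map of
$\lambda$ onto $\xi$. The $\pi$-preimage of the first map is cofinal in
$\pi^{-1}(\lambda)$ and has its values in
$H(\lambda)\cap\pi^{-1}(\lambda)=\lambda$. Thus
$\pi^{-1}(\lambda)=\lambda$. The preimage of the second map now shows
that $\pi^{-1}(\xi)\subseteq H(\lambda)$. So
$\xi=\pi^{-1}(\xi)\in H(\lambda)$, contrary to the case assumption.

Therefore $g\in L_{\beta(\xi)}$, and $a_\xi$ eventually dominates $g$. A
final segment of $a_\xi$ is then disjoint from $x_{q_\tau}(c)$, a
contradiction.

\medskip
Put $q=q_\rho$, and let $D_j'$ consist of the $r_\sigma$ chosen for
pairs with first term $j$. Let $r\le q$ belong to $D_j$, and let
$\sigma$ correspond to $j$ and the stem of $r$. Then $r_\sigma$ is
defined. Adding to $r$ the restrained points of $r_\sigma$ in
$I_{\rho^+}$ gives a common extension of the two. So $D'_j$ is predense
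below $q$. The last assertion holds because $q_{\sigma+1}$ retains
everything in $r_\sigma$ outside $r_\sigma\res\rho^+$.
\end{proof}

\begin{corollary}\label{pres}
Let $Y$ be generic over $L$ for the forcing of a frame. Then $\kappa$ is
inaccessible in $L[Y]$. If $\rho$ is a level and no coordinate is active
at $\rho^+$, then $\rho^+$ is a cardinal in $L[Y]$, and every subset of
$\rho$ in $L[Y]$ belongs to $L[Y\res\rho^+]$.
\end{corollary}

\begin{proof}
If $\rho^+$ is special, some condition in $Y$ decides all values of $f$
in its zone. So Lemma~\ref{red} applies densely below a condition in
$Y$. It covers each function from $\rho$ to the ordinals by a
constructible set of size $\rho$, and it computes the function from
$Y\res\rho^+$. Unboundedly many $\rho^+$ are non-special, and
$Y\res\rho^+$ is coded by a bounded subset of $\kappa$. Hence $\kappa$
remains inaccessible.
\end{proof}

\section{Bounded subproducts}

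Fix a pair $(X,G)$ generic over $L$ for
$\dP(\kappa,0)\times\Coll(\omega,{<}\kappa)$. Then $\kappa=\omega_1$ in
$L[X,G]$. For $A\in L$, let $X_A$ be the restriction of $X$ to the
threads in $A$, and let $X_A^\delta$ be its tail. By $G(\theta)$ we
denote the $\Coll(\omega,\theta)$-generic component of $G$.

In the next two lemmas, $A,B\in L$ are disjoint bounded subsets of
$\kappa$, $\omega\le\theta<\kappa$, and $M\subseteq L[X_A,G\res\theta]$
is a model. Note that $\kappa$ is inaccessible in $M$.

\begin{lemma}\label{nonew}
If $\mu<\kappa$ and $\delta$ is large enough, then $M[X_B^\delta]$ has
the same subsets of $\mu$ as $M$.
\end{lemma}

\begin{proof}
Take a level $\rho\ge\mu,\theta$ with $\rho^+$ non-special, and let
$\lambda_\delta>\rho^+$. By Corollary~\ref{pres}, the subsets of $\rho$
in $L[X_A,X_B^\delta]$ lie in $L[X_A]$. Names in
$\Coll(\omega,{<}\theta)$ for subsets of $\mu$ are coded by such
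subsets. So each subset of $\mu$ in $M[X_B^\delta]$ lies in
$L[X_A,G\res\theta]$. The intersection of these two models is $M$, since
$X_B^\delta$ is generic over the second.
\end{proof}

The next lemma says that $\Sigma^1_3$ formulas do not detect the coding.

\begin{lemma}\label{blind}
Let $\delta\ge\sup B$, and let $\psi(y)$ be a $\Pi^1_2$ formula with
parameters in $M$. If a condition in
$\dQ=\dP(B,\delta)\times\Coll(\omega,\theta)$ forces
$\exists y\,\psi(y)$ over $M$, then so does a condition in some small
poset.
\end{lemma}

\begin{proof}
For $\delta<\eta<\kappa$, let $\dQ_\eta$ be defined like $\dQ$, but with
$\eta_i=\eta$ for all $i\in B$. These are small suborders of $\dQ$ with
union $\dQ$. Restricting a common extension shows that they have the
same incompatibility relation as $\dQ$. Fix a level $\rho\ge\theta$ with
$\mu=\rho^+$ non-special. Apply Corollary~\ref{pres} to the products of
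these frames with $\dP(A,0)$. It follows that $\dQ$ keeps $\kappa$
regular and that every $\dQ_\eta$ preserves $\mu$. This holds over
$L[X_A,G\res\theta]$, and hence over $M$.

Let $q_0$ force $\psi(\dot y)$. In $M$, take a continuous chain of
length $\kappa$ of elementary submodels of $H_{\kappa^+}$ of size less
than $\kappa$. Let them contain all these data and all ordinals
$\le\mu$, and let their union include $\dQ$. Since $\kappa$ stays
regular, a $\dQ$-generic filter is generic over some member of the
chain. So there are $q\le q_0$ and a member $U$ such that $D\cap U$ is
predense below $q$ for every dense $D\in U$.

Choose $\eta$ with $\{q\}\cup(\dQ\cap U)\subseteq\dQ_\eta$, and let
$H\ni q$ be $\dQ_\eta$-generic over $M$. Then $H\cap U$ is generic over
$U$. The corresponding extension of the transitive collapse of $U$
contains a real $y$ and a rank function for the Shoenfield tree of
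$\neg\psi(y)$ on $\mu$. Since $\mu$ is uncountable in $M[H]$, $\psi(y)$
holds there.
\end{proof}

\section{Bases and their extensions}

A \emph{label} is either \emph{blank} or a tuple
$v=(j,y_1,\dots,y_k)$, where $j\in J$, the $y$'s are reals, and
$1\le k\le n_j-2$. Such a tuple has \emph{height} $n_j-1-k\ge1$. It is a
\emph{root of index $j$} if $k=1$.

If $v$ has height $1$, code it recursively by a real, and let its
\emph{pattern} $v^*\subseteq\omega$ consist of $0$ and the codes of the
initial segments of that real. All other labels have pattern $\{0\}$.
Thus if $v$ has height $1$ and $v^*\subseteq w^*$, then $v=w$.

\begin{definition}
A \emph{base} is a triple $b=(z,F^b,\langle E^b_j\rangle_{j\in J})$. Here
$z\subseteq\kappa$ is bounded, and we write $L[b]=L[z]$. The set
$F^b\in L[b]$ consists of \emph{records} $(v,m)$, where $v$ is a label
and $m$ is a real. Each $E_j^b\in L[b]$ is a set of reals in the space
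of $\cF_j$, called \emph{exceptions}.

A label $v^\frown y$ that is not a root is \emph{closed in $b$} if
$m\in L[y]$ for some record $(v,m)\in F^b$. A root $(j,y)$ is closed in
$b$ unless $y=1^\frown t$ with $t\in E_j^b$, or $y=0^\frown t$ with
$t\notin E^b_j$. The blank label is never closed.
\end{definition}

\begin{definition}
Let $K\subseteq J$, $\alpha\le\delta<\kappa$, and let $Y$ be
$\dP(\alpha,\delta)$-generic over $L[b]$. A base $e$ is a
\emph{$K$-extension of $b$ via $Y$} if the following hold.
\begin{enumerate}
\item[(E1)] $b\in L[e]$, and $F^e=F^b\cup\{(v_i,m_i):i<\alpha\}$ for a
sequence of \emph{new} records belonging to $L[e]$.
\item[(E2)] $e\sg L[b,Y]$, and $e\sg L[b,Y-(i,k)]$ whenever
$k\notin v_i^*$. Such coordinates $(i,k)$ are called \emph{hidden}.
\item[(E3)] $L[m_i]$ contains a final segment of $x_{(i,0)}$.
\item[(E4)] No $v_i$ is closed in $e$.
\item[(E5)] If $j\in K$, then $E_j^e\supseteq E_j^b$ and every real in
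$E_j^e\setminus E_j^b$ escapes $\cF_j$ over $L[b]$. If $j\notin K$, then
$E^e_j=E^b_j$ and no $v_i$ is a root of index $j$.
\end{enumerate}
\end{definition}

By Lemma~\ref{tail}, an extension via $Y$ is also an extension via any
tail of $Y$.

Let $\Phi(e)$ be a formula interpreted in $L_{\kappa^+}[e]$, with
parameters from $L_\kappa[b]$. The pair $(K,\Phi)$ is \emph{attainable
over $b$} if there is $\alpha<\kappa$ such that, for all large
$\delta<\kappa$, $\dP(\alpha,\delta)$ forces over $L[b]$:
\begin{quote}
some condition in a small poset forces that there is a $K$-extension $e$
of $b$ via $\dot Y$ satisfying $\Phi(e)$.
\end{quote}
All posets involved have size at most $\kappa$, so this is expressed by
a formula over $L_{\kappa^+}[b]$.

\begin{lemma}\label{one}
If some $K$-extension of $b$, via some generic $Y$, satisfies $\Phi$,
then $(K,\Phi)$ is attainable over $b$.
\end{lemma}

\begin{proof}
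By (E2) the displayed statement holds in $L[b,Y]$, so some $p\in Y$
forces it. Let $\delta'$ be so large that the tail of $p$ is trivial. By
Lemma~\ref{tail}, any $\dP(\alpha,\delta')$-generic $Y'$ is, in a small
extension, the tail of a generic filter containing $p$. A further small
extension then contains a suitable $e$, and it is an extension via $Y'$.
\end{proof}

We now define the truth values that the final model will have to
respect. For $s<\omega$ put $K_s=\{j\in J:n_j\le s+2\}$. These are the
indices whose roots have height at most $s$.

\begin{definition}\label{val}
Let $\varphi$ be $\exists y\,\psi(y)$, where $\psi$ is $\Pi^1_{s+2}$
with real parameters in $L[b]$. Then $\Val_s(b,\varphi)$ says that
$(K_s,\Phi)$ is attainable over $b$, where $\Phi(e)$ is as follows.
\begin{itemize}
\item For $s=0$: there are no new records, and
$L[e]\models\exists y\,\psi(y)$.
\item For $s>0$: each new label is blank or has height $\le s$, and
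there is $y\in L[e]$ for which $\Val_{s-1}(e,\neg\psi(y))$ is false.
\end{itemize}
\end{definition}

Thus $\Val_0(b,\varphi)$ just says that a small poset can force
$\varphi$ over $L[b]$. Whether a label of height $\le s$ is closed
depends only on records with labels of height $\le s+1$ and on
exceptions with index in $K_s$. Induction on $s$ therefore gives:

\begin{lemma}\label{dep}
$\Val_s(b,\varphi)$ depends only on the model $L[b]$, the records of $b$
with non-blank labels of height $\le s+1$, and the sets $E^b_j$ for
$j\in K_s$. \qed
\end{lemma}

\section{The sequence of stages}

\textbf{We now work in $L[X,G]$.} By recursion on $\gamma<\kappa$ we
define bases $d_\gamma$, called \emph{stages}, and continuous
non-decreasing sequences of ordinals $\alpha_\gamma,\theta_\gamma$, with
\[
d_\gamma\in W_\gamma=L[X_{\alpha_\gamma},G\res\theta_\gamma].
\]
Each thread $i<\alpha_\gamma$ receives a record $(v_i,m_i)$, and these
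form $F^{d_\gamma}$. The first component of $d_\gamma$ canonically codes
the history: the earlier stages, the bases $e_\zeta$ ($\zeta<\gamma$)
chosen below, their tasks, and the ordinals used. At limits, records and
exceptions are collected by taking unions.

Put $\alpha_0=0$ and $\theta_0=\omega+1$. Let $y_0\in2^\omega$ be a
Cohen real read off $G(\omega)$. The stage $d_0$ has $L[d_0]=L[y_0]$ and
no records. If $4\in J$, then $E_4^{d_0}$ is the set of all finite
modifications of $y_0$. The other sets $E_j^{d_0}$ are empty.

Three kinds of bases are \emph{admissible at step $\gamma$}. Each comes
with a set $A(b)\subseteq\alpha_\gamma$, which is a finite union of
intervals, and with a set $K(b)\subseteq J$.
\begin{enumerate}
\item[(B1)] The empty base $o$, with $L[o]=L$, $A(o)=\varnothing$ and
$K(o)=J\setminus\{4\}$.
\item[(B2)] The bases $d_\zeta[y]$, where $\zeta\le\gamma$ and
$y\in L[d_\gamma]$ is a real with $y\sg L[d_\zeta]$. This base has the
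model $L[d_\zeta,y]$, and the records and exceptions of $d_\zeta$. Here
$A(b)=\alpha_\zeta$, and $K(b)$ consists of those $j$ for which
$L[d_\zeta]$ $\cF_j$-covers $L[d_\zeta,y]$. The stages themselves are
included, with $K(b)=J$.
\item[(B3)] The bases $e_\zeta$, $\zeta<\gamma$, with $A$ and $K$ as
specified below.
\end{enumerate}
A \emph{task} is a triple $(b,K,\Phi)$ such that $b$ is admissible,
$K\subseteq K(b)$, and $(K,\Phi)$ is attainable over $b$.

Fix in $L$ a map from $\kappa$ onto $\kappa\times\kappa$ taking each
value unboundedly often. Suppose that its value at $\gamma$ is
$(\zeta,\xi)$. If $\zeta\le\gamma$ and the $\xi$-th element of
$L_\kappa[d_\zeta]$ is a task at step $\gamma$, we take that task.
Otherwise we take the trivial task over $d_\gamma$. In this way every
task is taken unboundedly often.

\medskip\noindent\emph{Step $\gamma$.}
Let $(b,K,\Phi)$ be the task. Take the least $\alpha$, and then the
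least $\delta\ge\alpha_\gamma+\alpha$, that witness attainability. Put
$\alpha_{\gamma+1}=\alpha_\gamma+\alpha$ and
$Y_\gamma=X^\delta_{[\alpha_\gamma,\alpha_{\gamma+1})}$. This filter is
generic over $W_\gamma\supseteq L[b]$. The collapse
$\Coll(\omega,\theta)$ absorbs all posets of size at most $\theta$.
Hence there is a least $\theta\ge\theta_\gamma$ for which
$L[b,Y_\gamma,G(\theta)]$ contains a $K$-extension of $b$ via $Y_\gamma$
satisfying $\Phi$. Let $e_\gamma$ be the first such extension in the
canonical wellordering of this model. Put
\[
\theta_{\gamma+1}=\theta+1,\qquad
A(e_\gamma)=A(b)\cup[\alpha_\gamma,\alpha_{\gamma+1}),\qquad
K(e_\gamma)=K(b).
\]
The new threads receive the new records of $e_\gamma$. The records and
exceptions of $d_{\gamma+1}$ are those of $d_\gamma$ together with those
of $e_\gamma$.

\medskip
The recursion from $\gamma$ on uses only $d_\gamma$ and the later
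generics. So for $\gamma\le\beta$,
\begin{equation}\label{rec}
d_\beta\in L\bigl[d_\gamma,\ X_{[\alpha_\gamma,\alpha_\beta)},\
G\res[\theta_\gamma,\theta_\beta)\bigr].
\end{equation}

\begin{lemma}\label{good}
Let $b$ be admissible at step $\gamma$, let $\beta\ge\gamma$, and put
$B=\alpha_\beta\setminus A(b)$. For all large $\delta$, the filter
$X_B^\delta$ is generic over $L[b]$, and $d_\beta$ satisfies
{\rm(E1)--(E3)} over $b$ via $X^\delta_B$.
\end{lemma}

\begin{proof}
Only genericity and (E2) need proof. Below, $c$ is a hidden coordinate,
or else a dummy whose deletion changes nothing. We always take $\delta$
large enough. We begin with two claims.

\smallskip
(a) \emph{If $M\subseteq W_\zeta$, $d_\zeta\sg M$ and $\zeta\le\beta$,
then $d_\beta\sg M[X^\delta_{[\alpha_\zeta,\alpha_\beta)}]$.}

Indeed, $Z=X_{[\alpha_\zeta,\alpha_\beta)}$ is generic over $W_\zeta$.
So $M[d_\zeta][Z]$ is a small extension of $M[Z]$ by
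Lemma~\ref{basic}(i), and hence of $M[Z^\delta]$ by Lemma~\ref{tail}.
Now apply \eqref{rec}.

\smallskip
(b) \emph{If $M\subseteq W_\zeta$, $d_\zeta\sg M$, and
$Z=X^\delta_{[\alpha_\zeta,\alpha_{\zeta+1})}$, then
$d_{\zeta+1}\sg M[Z-c]$ for each hidden $c$ of these threads.}

Let $b'$ be the base of the task at step $\zeta$. By (E2),
$e_\zeta\sg L[b',Z-c]$. Also $e_\zeta\in L[b',Y_\zeta,G(\theta)]$. This
model extends $L[b',Z-c]$ by a filter on the quotient forcing, and that
filter is generic over $W_\zeta[Z-c]$. Lemma~\ref{basic}(ii) gives
$e_\zeta\sg M[d_\zeta][Z-c]$. The latter model is a small extension of
$M[Z-c]$, and $d_{\zeta+1}\in L[d_\zeta,e_\zeta]$. This proves (b).

\smallskip
These claims show that if the assertion of the lemma holds at
$\beta=\gamma$, then it holds at all $\beta\ge\gamma$. Genericity
persists by the product lemma. For the dummy, and for a coordinate of a
thread below $\alpha_\gamma$, apply (a). For a coordinate of a thread
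introduced at a step $\zeta\ge\gamma$, apply (a) up to $\zeta$, then
(b), and then (a) again.

It remains to treat each base at a step where it becomes admissible,
arguing by induction on that step. The case of $o$ at step $0$ is clear,
and so is the case of $d_\zeta$ at step $\zeta$.

Consider $d_\zeta[y]$ with $y\in L[d_\gamma]$. By Lemma~\ref{nonew}, the
filter $X^\delta_B$ adds to $L[d_\zeta]$ no new dense subset of the
small poset which adds $y$. So the two generics are mutually generic,
and $X_B^\delta$ is generic over $L[d_\zeta,y]$. We already know that
$d_\gamma\sg M=L[d_\zeta,X_B^\delta-c]$. Since $M[y]$ lies between $M$
and $M[d_\gamma]$, also $d_\gamma\sg M[y]$.

Finally consider $e_\gamma$, obtained over $b$, at step $\gamma+1$. Here
$B=\alpha_\gamma\setminus A(b)$. The pair $H=(Y_\gamma,G(\theta))$ is
generic over $W_\gamma$, and $e_\gamma\in L[b,H]$. So $X_B^\delta$ is
generic over $L[b,H]$, and hence over $L[e_\gamma]$. From
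$d_\gamma\sg L[b,X_B^\delta-c]$ and Lemma~\ref{basic}(i) we get
$d_\gamma\sg L[e_\gamma,X_B^\delta-c]$. The same then holds for
$d_{\gamma+1}$.
\end{proof}

Put $E_j=\bigcup_\gamma E_j^{d_\gamma}$. A label is \emph{closed} if it
is closed with respect to the sets $E_j$ and the records of all threads.

\begin{lemma}\label{corr}
Let $b$ be admissible.
\begin{enumerate}
\item[\rm(i)] If $m_i\in L[b]$, then $i\in A(b)$.
\item[\rm(ii)] If $j\in K(b)$, then every $t\in E_j\setminus E_j^b$
escapes $\cF_j$ over $L[b]$. In particular $E_j^b=E_j\cap L[b]$.
\item[\rm(iii)] No label $v_i$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise a final segment of $x_{(i,0)}$ lies in $L[b]$, contrary to
Lemmas \ref{good} and \ref{decode}(iii).

(ii) By (E5) and Lemma~\ref{basic}(iii), the exceptions introduced at
step $\gamma$ escape over $W_\gamma$. This proves (ii) for the stages
and for $o$. For $d_\zeta[y]$ it follows from the covering property.

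Now let $e_\gamma$ be obtained over $b$, for which (ii) holds. Exceptions
introduced after step $\gamma$ escape over
$L[d_{\gamma+1}]\supseteq L[e_\gamma]$. Any other
$t\in E_j\setminus E_j^{e_\gamma}$ lies in $L[d_\gamma]$ and escapes
over $L[b]$. By Lemma~\ref{good}, $t$ lies in a generic extension of
$L[b]$ contained in $W_\gamma$. This extension is mutually generic with
$H=(Y_\gamma,G(\theta))$. By Lemma~\ref{basic}(iii), $t$ escapes over
$L[b,H]\supseteq L[e_\gamma]$.

(iii) The label $v_i$ is not closed in the base $e$ that introduced it.
If it is a root of index $j$, then $j\in K(e)$ and (ii) applies. If
$v_i=v^\frown y$, then any record $(v,m)$ with $m\in L[y]\subseteq L[e]$
belongs to $F^e$ by (i).
\end{proof}

\section{Projective truth}

Let $N=L[\langle d_\gamma:\gamma<\kappa\rangle]$. This is a model
between $L$ and $L[X,G]$, hence a generic extension of $L$. For each
$\xi<\kappa$ there is a task that makes $\xi$ countable, so
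$\omega_1^N=\kappa$. By condensation, every real of $N$ lies in some
$L[d_\gamma]$.

\begin{theorem}\label{truth}
Let $b$ be admissible and $K_s\subseteq K(b)$. If $\varphi$ is a
$\Sigma^1_{s+3}$ formula with real parameters in $L[b]$, then
$N\models\varphi$ iff $\Val_s(b,\varphi)$.
\end{theorem}

\begin{proof}
We use induction on $s$. Write $\varphi$ as $\exists y\,\psi(y)$.

Suppose that $\Val_s(b,\varphi)$ holds. The corresponding task is
carried out at some step, producing an admissible $e$ with $K(e)=K(b)$
and a witness $y\in L[e]$. Then $N\models\psi(y)$, by Shoenfield
absoluteness if $s=0$ and by the induction hypothesis for $e$ if $s>0$.

Conversely, let $N\models\psi(y)$. Take a large $\beta$ with
$y\in L[d_\beta]$, and let $B$ and $\delta$ be as in Lemma~\ref{good}.

Let $s=0$. The real $y$ lies in a small extension of $L[b,X_B^\delta]$.
So for large $\theta$, a condition in
$\dP(B,\delta)\times\Coll(\omega,\theta)$ forces $\varphi$ over $L[b]$.
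Choose $\gamma$ with $b\in W_\gamma$. We may take $\delta$ so large that
$B$ can be reindexed as an interval between $\alpha_\gamma$ and
$\delta$, and we may take $\theta\ge\theta_\gamma$. Lemma~\ref{blind}
now gives $\Val_0(b,\varphi)$.

Let $s>0$. By the induction hypothesis,
$\Val_{s-1}(d_\beta,\neg\psi(y))$ is false. Modify $d_\beta$ to a base
$e$ with the same model, as follows. For $i\in B$, replace $v_i$ by the
blank label if its height exceeds $s$. For $j\notin K_s$, put
$E_j^e=E_j^b$.

The erased labels have height at least $2$, so no pattern changes. Thus
(E1)--(E3) hold for $e$ by Lemma~\ref{good}. Requirements (E4) and (E5),
with $K=K_s$, follow from Lemma~\ref{corr}; note that the roots of index
$j\notin K_s$ have been erased. By Lemma~\ref{dep},
$\Val_{s-1}(e,\neg\psi(y))$ is still false. Lemma~\ref{one} now gives
$\Val_s(b,\varphi)$.
\end{proof}

\section{Definability of the exceptions}

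For a real $y$ and a label $v$ of height $1$, let $\Code(y,v)$ say:
\begin{quote}
for all large $\gamma<\kappa$ there is $\beta<\lambda_\gamma$ such that
none of the ordinals $\nu(\gamma,\beta,k)$, $k\in v^*$, is a cardinal in
$L[y]$.
\end{quote}
In $N$, the formula ``$\theta$ is a cardinal of $L[y]$'' is $\Pi_1$ over
$\mathrm{HC}$. Such $\theta$ are cofinal in $\kappa$, and from
$L_\theta[y]$ one computes the cardinals of $L$ and of $L[y]$ below
$\theta$. So ``for all $\gamma\ge\gamma_0$ \dots'' is $\Pi_2$ over
$\mathrm{HC}$. Hence $\exists y\,\Code(y,v)$ is $\Sigma_3$ over
$\mathrm{HC}$, that is, $\Sigma^1_4$.

\begin{lemma}\label{code}
A non-blank label $v\in N$ is one of the $v_i$ iff it is not closed. If
$v$ has height $1$, this holds iff $N\models\exists y\,\Code(y,v)$.
\end{lemma}

\begin{proof}
The $v_i$ are not closed, by Lemma~\ref{corr}. Suppose that $v$ is not
closed, and take a stage $b$ with $v\in L[b]$. Let $Y$ be
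$\dP(1,\delta)$-generic over $L[b]$, and put
$\rho=\lambda_\delta^{++}$. Let $g$ be a further small generic making
$b$ and $\rho$ hereditarily countable. Let the real $y$ code $b$, $g$
and the sets $x_{(0,k)}\cap I_\rho$ for $k\in v^*$. Form a base $e$ with
$L[e]=L[y]$ by adding to $b$ the record $(v,y)$.

If $k\notin v^*$, then $e\in L[b,Y-(0,k)][g]$. Together with
Lemma~\ref{decode}, this shows that $e$ is a $J$-extension of $b$, and
that $\Code(y,v)$ holds when $v$ has height $1$. By Lemma~\ref{one},
there is a task asking for a record with label $v$ and, at height $1$,
for a real $y$ with $\Code(y,v)$. This task is carried out.

Finally suppose that $\Code(y,v)$ holds with $y\in L[d_\zeta]$, but $v$
is none of the $v_i$. Let $Y=X_{\alpha_\zeta}^\delta$ for a large
$\delta$. By Lemma~\ref{good} for $o$, we have $y\sg L[Y]$, and
$y\sg L[Y-c]$ for each hidden $c$. Choose $\gamma\ge\delta$ so large
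that $\lambda_\gamma$ exceeds the sizes of all the small posets involved
and the definition of $\Code(y,v)$ supplies some $\beta$. By
Lemma~\ref{decode}(iv) we may assume that $f(\cdot,\gamma)$ is
one-to-one on $\alpha_\zeta$.

If $\beta$ is not a value of this function, then no coordinate of $Y$ is
active at $\nu(\gamma,\beta,0)$. If $\beta=f(i,\gamma)$, choose
$k\in v^*\setminus v_i^*$. Then $(i,k)$ is hidden, and no coordinate of
$Y-(i,k)$ is active at $\nu(\gamma,\beta,k)$. In both cases
Corollary~\ref{pres} shows that one of the ordinals
$\nu(\gamma,\beta,k)$, $k\in v^*$, is a cardinal in $L[y]$. This
contradicts the choice of $\beta$.
\end{proof}

\begin{corollary}\label{def}
In $N$, each $E_j$ is a lightface $\Delta^1_{n_j+1}$ set.
\end{corollary}

\begin{proof}
For $v$ of height $1$ let $\Theta(v)$ be $\exists y\,\Code(y,v)$. For
$v$ of greater height let $\Theta(v)$ be
$\exists y\,\neg\Theta(v^\frown y)$. At height $h$ this formula is
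$\Sigma^1_{h+3}$.

By induction on the height, $\Theta(v)$ holds iff $v$ is one of the
$v_i$. Indeed, $\neg\Theta(v^\frown y)$ then says that $v^\frown y$ is
closed. Such a $y$ exists iff there is a record $(v,m)$, in which case
we can take $y=m$.

Consequently $t\in E_j$ iff $\Theta(j,1^\frown t)$, and $t\notin E_j$
iff $\Theta(j,0^\frown t)$. These labels have height $n_j-2$.
\end{proof}

A \emph{portion} of a tree is its subtree of all nodes comparable with a
given node.

\begin{lemma}[in $N$]\label{split}
Let $j\in J$, and let $T$ be a non-empty tree without endpoints in the
space of $\cF_j$. If no portion of $T$ belongs to $\cF_j$, then both
$E_j$ and its complement are non-meager in every portion of $[T]$.
\end{lemma}

\begin{proof}
Take a stage $b$ whose model contains $T$ and a code of a given set
meager in $[T]$. Let $t$ be a Cohen-generic branch of the given portion
over $L[b]$. It avoids the meager set. It also escapes $\cF_j$ over
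$L[b]$, since every tree in $\cF_j$ is nowhere dense in $T$.

So there are two tasks over $b$ with no new records: to add such a $t$
and put it into $E_j^e$, and to add such a $t$ and leave it out. Both
are carried out. By Lemma~\ref{corr}(ii), the first gives a real in
$E_j$ and the second a real outside $E_j$.
\end{proof}

\section{The model}

\textbf{We argue in $N$} and verify Theorem~\ref{main}.

\medskip\noindent\emph{Counterexamples.}
We combine Corollary~\ref{def} with Lemma~\ref{split}.

No portion of a superperfect tree is finitely branching. So both $E_1$
and its complement meet every superperfect set. Laver trees and Mathias
conditions are superperfect, so $E_1$ is not Miller measurable, Laver
measurable or Ramsey.

Every closed set of positive measure includes one all of whose portions
have positive measure, and no such portion is in $\cF_2$. So $E_2$ has
inner measure $0$ and outer measure $1$.

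Applied to the full trees, Lemma~\ref{split} shows that $E_1$ and $E_2$
lack the Baire property. Finally, $E_3$ is a Bernstein set, so it is
neither Sacks nor Silver measurable. This proves the negative parts of
(i)--(iv).

\medskip\noindent\emph{Regularity.}
Let $S=\{y:\varphi(y)\}$ be a $\bS^1_n$ set, $3\le n<\omega$, and put
$s=n-3$. Then $K_s=\{j\in J:n_j<n\}$. Let $d$ be any stage such that
$M=L[d]$ contains the parameter of $\varphi$. Suppose that $y\sg M$ and
that $M$ $\cF_j$-covers $M[y]$ for all $j\in K_s$. Then $d[y]$ is
admissible, and Theorem~\ref{truth} gives
\begin{equation}\label{sol}
y\in S\iff M[y]\models\Val_s(d[y],\varphi(y)).
\end{equation}

Covering for $\cF_4$ is trivial. Covering for $\cF_1$ holds in
$\omega^\omega$-bounding extensions. Covering for $\cF_2$ holds in
extensions with the Laver property. To see this, let
$|T\cap2^i|\le(i+2)^k$ for all $i$. The Laver property gives a sequence
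in $M$ whose $i$-th term lists at most $i+1$ candidates for
$T\cap2^i$. Discard those of size above $(i+2)^k$. The strings all of
whose initial segments belong to remaining candidates form a tree in
$\cF_2\cap M$ containing $T$.

Random forcing is $\omega^\omega$-bounding. Mathias, Laver and Miller
forcing have the Laver property. Silver and Sacks forcing have the Sacks
property, which implies both; see \cite{BJ}. Hence \eqref{sol} applies
to the following generic reals over $M$:
\begin{itemize}
\item Cohen reals, if $n\le\min\{n_1,n_2\}$;
\item random reals, if $n\le n_2$;
\item Mathias, Laver and Miller reals, if $n\le n_1$;
\item Silver and Sacks reals, if $n\le n_3$.
\end{itemize}

Since $\kappa=\omega_1$ is inaccessible in $M$, the Cohen reals over $M$
form a comeager set and the random reals form a conull set. By
\eqref{sol} and the forcing theorem, $S$ agrees with a Borel set on the
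former in the first case, and on the latter in the second
\cite{Sol}.

Let $P$ be one of the other five forcings, and let $T\in P$. Choose $d$
with $T\in M$, and a condition $T'\le T$ in $P^M$ deciding the
right-hand side of \eqref{sol}. The model $M$ has only countably many
dense subsets of $P^M$. So the usual fusion argument gives a tree
$T''\le T'$ in $P$ all of whose branches are $P$-generic over $M$. The
set $[T'']$ is contained in $S$ or disjoint from it. This completes
(i)--(iv).

\medskip\noindent\emph{Countable sets.}
Let $S$ be a lightface $\Sigma^1_n$ set with a non-constructible
element, where $3\le n\le n_4$, and put $s=n-3$. Then $4\notin K_s$, so
Theorem~\ref{truth} applies to the base $o$ and the $\Sigma^1_n$
statement ``$S$ has an element outside $L$''. The corresponding task is
carried out at unboundedly many steps $\gamma$. Each time, $L[e_\gamma]$
contains a real $y\in S\setminus L$. This real lies in
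$L[Y_\gamma,G(\theta)]$, and the pair $(Y_\gamma,G(\theta))$ is generic
over $W_\gamma$. So $y\notin L[d_\gamma]$. Thus $S$ is contained in no
$L[d_\gamma]$, and it is uncountable.

Finally let $n_4<\omega$. No real escapes $\cF_4$, so $E_4=E_4^{d_0}$ is
the countable set of finite modifications of $y_0$. It is
$\Delta^1_{n_4+1}$ by Corollary~\ref{def}. Suppose that some $t\in E_4$
is analytically definable. By Theorem~\ref{truth} for $d_0$ and
Lemma~\ref{dep}, $t$ is definable in $L[y_0]$ from $\kappa$ and $E_4$.
But $t$ is a Cohen real generating $L[y_0]$. Some initial segment of $t$
forces that the generic real is the one so defined. Changing one bit
beyond this segment gives a different Cohen real with the same extension
and the same set $E_4$, a contradiction. This proves (v).

\hfill$\square$ (Theorem~\ref{main})

\end{document}
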